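# Optimal Mechanisms under Approximate Incentive Compatibility: An Exact Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers one item to a buyer who reports truthfully whenever no misreport would gain him more than $\varepsilon$. Balseiro, Besbes and Castro showed that, when the revenue function behaves like an $\alpha$-power near the optimal price, this slack is worth $\varepsilon^{\alpha/(2\alpha-1)}$ up to a logarithmic factor. They conjectured that the logarithm can be removed, and they left open the form of an optimal mechanism and the case of several buyers. We solve the single-buyer problem exactly, for every $\varepsilon>0$ and every distribution with finite mean. A lottery over hard and soft floors is optimal, and the optimal revenue is a one-dimensional minimization over the solutions of a scalar delay equation. In the setting of the earlier work, the optimal mechanism is unique and we give it explicitly. The formula proves the conjecture, gives the leading constant, and shows that a logarithm does appear when the revenue function has a kink. With several independent buyers, we determine the exact coefficient of $\varepsilon^{1/2}$ in the revenue gain.

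## 1. Introduction

Buyers seldom search for the last cent of surplus. A seller who knows this can use mechanisms that are only approximately incentive compatible (IC), in which a misreport may be profitable, but by at most $\varepsilon$. For $\varepsilon=0$ and one buyer, she can do no better than post a price. For $\varepsilon>0$, allocations need not be monotone and no longer determine payments, so the classical solution does not apply. This paper answers the following question.

> *Which $\varepsilon$-IC mechanism maximizes revenue, and exactly how much does it earn?*

**Existing benchmarks.** Let $R(v)$ be the revenue from posting the price $v$, and let $R^\star$ be its maximum. Nisan's rounding argument, with its discount optimized, bounds the gain over $R^\star$ by $2\sqrt{R^\star\varepsilon}+\varepsilon$.

The sharpest earlier results that we know are those of Balseiro, Besbes and Castro (2024), henceforth BBC. They assume a density of bounded variation on a bounded interval and a unique optimal price $p^\star$. They also require $(p^\star-v)\dot R(v)\asymp|v-p^\star|^\alpha$ near $p^\star$ for some $\alpha>1$, and $\dot R$ bounded away from zero elsewhere. They prove that the gain is $\Omega(\varepsilon^{\alpha/(2\alpha-1)})$ and $\mathcal O(\varepsilon^{\alpha/(2\alpha-1)}\log(1/\varepsilon))$.

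**Contributions.** Our main result, Theorem 1, states that the optimal revenue is
$$\Pi^\star(\varepsilon)=\inf_{R^\star<\rho\le \mathsf E[v]}\{\rho+\varepsilon L(\rho)\},$$
where $L(\rho)$ is computed from a delay equation that does not involve $\varepsilon$. The distribution may be irregular and may have atoms, gaps or unbounded support.

The optimum is attained by drawing a hard floor and a soft floor at random. The buyer is served if he clears the hard floor, and he pays the smaller of his report and the soft floor. Theorem 2 identifies this lottery and proves uniqueness for every bounded density supported on an interval.

We then let $\varepsilon\downarrow0$. Theorem 3 proves BBC's conjecture, with explicit constants and with no assumption on the density or on $\dot R$. Theorem 4 treats other shapes of $R$.

| Shape of $R$ at its maximum | Revenue gain as $\varepsilon\downarrow0$ |
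|---|---|
| kink | $\sim C\,\varepsilon\log(1/\varepsilon)$, with $C$ explicit |
| $R^\star-R(v)\sim\kappa\lvert v-p^\star\rvert^\alpha$ | $\sim C_\alpha(\kappa)\,\varepsilon^{\alpha/(2\alpha-1)}$, with $C_\alpha(\kappa)$ explicit |
| quadratic, values uniform on $[0,1]$ | $\sim 3(\pi\varepsilon/16)^{2/3}$ |
| smooth, and flat on a set of probability $z>0$ | $\sim\sqrt{2zR^\star\varepsilon}$ |

Finally, Theorem 5 treats several buyers. With two or more identical regular buyers, the gain has order $\varepsilon^{1/2}$ whatever the curvature of $R$.

### 1.1. Literature Review

The case $\varepsilon=0$ is due to Myerson (1981) and Riley and Zeckhauser (1983). We work with quantiles, as in Bulow and Roberts (1989).

Our closest antecedent is BBC, and we take three ideas from it. The first is to dualize the incentive constraints along a path of best responses. The second is to obtain an allocation from such a path by making participation bind for low types and incentives bind for high types. The third is the hard/soft floor mechanism, which BBC show is optimal among deterministic mechanisms. They choose one path for their upper bound and another for their lower bound. We find the path on which the two bounds coincide. Its equation is of the type studied by Cooke and Yorke (1973) in population dynamics.

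Nisan's argument appears in Balcan et al. (2005). Daskalakis and Weinberg (2012) and Rubinstein and Weinberg (2015) extend it to several buyers, which gives $\mathcal O(\varepsilon^{1/2})$ bounds there. Soft floors are studied by Zeithammer (2019) for fully rational bidders and by Bergemann et al. (2025) for bidders who regret losing.

## 2. Problem Formulation

The buyer's value has distribution $F$. His type set $\mathcal S\subset[0,\infty)$ is any Borel set containing the support of $F$. The seller chooses Borel functions $x:\mathcal S\to[0,1]$ and $t:\mathcal S\to\mathbb R$ to maximize $\mathsf E[t(v)]$ subject to
$$vx(v)-t(v)\ge0\quad\text{for all }v\in\mathcal S,\tag{IR}$$
$$vx(v)-t(v)\ge vx(v')-t(v')-\varepsilon\quad\text{for all }v,v'\in\mathcal S.\tag{IC$_\varepsilon$}$$
We write $\Pi^\star(\varepsilon)$ for the supremum. Note that (IC$_\varepsilon$) forces $t$ to be bounded below.

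**Assumption 1.** The value is almost surely positive, is not constant, and has finite mean.

This assumption holds throughout. Only the finite mean is a restriction. A constant value is extracted by a posted price. An atom at zero can be conditioned away, because (IR) gives $t(0)\le0$ and our mechanisms have $t(0)=0$.

**Notation.** Let $\bar F(v)$ be the probability that the value is at least $v$. Put $R(v)=v\bar F(v)$ and $R^\star=\max R<\mathsf E[v]$. The *gain* is $\mathcal G(\varepsilon)=\Pi^\star(\varepsilon)-R^\star$. For $q\in(0,1]$, let
$$P(q)=\max\{v:\bar F(v)\ge q\},\qquad r(q)=qP(q),\qquad \Delta(q)=R^\star-r(q).$$
The function $P$ is non-increasing, left-continuous, positive on $(0,1)$, and takes values in the support of $F$. If $q$ is uniform, then $P(q)$ has law $F$.

The function $r$ is upper semicontinuous, has maximum $R^\star$, and tends to $0$ at $0$. Hence $Z=\{\Delta=0\}$ is a nonempty compact subset of $(0,1]$, and $\Delta$ is bounded away from zero outside any neighborhood of $Z$. Dots denote derivatives, and $\sim$ means that a ratio tends to one.

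### 2.1. The Delay Equation

Fix $\rho\in(R^\star,\mathsf E[v])$, and put
$$g(q)=\frac{\rho}{P(q)},\qquad d(q)=g(q)-q=\frac{q\,(\rho-r(q))}{r(q)}\ge q\Big(\frac{\rho}{R^\star}-1\Big).$$
Our analysis rests on the equation
$$\xi(s)=\int_{(s-1)^+}^{s}\frac{\rho}{P(\xi(z))}\,dz.\tag{1}$$

**Lemma 1 (The path).** *There is a unique pair $(T,\xi)$ such that $\xi:[0,T]\to[0,1]$ is an increasing homeomorphism satisfying (1), and $T>1$. Let $V(s)=P(\xi(s))$ on $(0,T]$ and $a(s)=\rho/V(s)$ on $(0,T)$, and set $a(s)=\xi(s)=0$ for $s\le0$. Then $\xi$ is absolutely continuous, and*
$$\dot\xi(s)=a(s)-a(s-1)\ge d(\xi(s))\quad\text{a.e. on }(0,T),\tag{2}$$
$$\gamma(z):=V(z)-V(z+1)\ge\rho-R^\star\quad\text{for }z\in(0,T-1].\tag{3}$$

The variable $s$ lists the types from highest to lowest. It is scaled so that, in the optimal mechanism, the best misreport of type $V(s)$ is $V(s+1)$. Define
$$L(\rho)=\int_0^{T-1}a(s)\,ds=\sum_{j\ge1}\xi(T-j),\qquad L(\mathsf E[v])=0.$$
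Since $\xi$ is monotone,
$$\int_0^T\xi(s)\,ds-1\le L(\rho)\le\int_0^T\xi(s)\,ds.\tag{4}$$
By (2) and a change of variables, every Borel set $B\subset(0,1]$ satisfies
$$\int_{\{s:\,\xi(s)\in B\}}\xi(s)\,ds\le\int_B\frac{r(q)}{\rho-r(q)}\,dq.\tag{5}$$

## 3. Upper Bound

**Proposition 1 (Weak duality).** *For all $\varepsilon>0$ and $\rho\in(R^\star,\mathsf E[v]]$, we have $\Pi^\star(\varepsilon)\le\rho+\varepsilon L(\rho)$.*

*Proof.* For $\rho=\mathsf E[v]$, this follows from (IR). Otherwise, take a feasible mechanism and write $x_s=x(V(s))$ and $t_s=t(V(s))$. We keep only the constraints
$$\begin{aligned}t_s-t_{s+1}-\varepsilon&\le V(s)(x_s-x_{s+1}),&&0<s<T-1,\\ t_s&\le V(s)x_s,&&T-1<s<T.\end{aligned}\tag{6}$$
Multiply by $a(s)=\rho/V(s)$ and integrate. All terms are integrable, because $a$ is integrable, $t$ is bounded below and $t_s,t_{s+1}\le V(s)$. The allocations telescope, leaving
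$$\int_0^T t_s\,\big(a(s)-a(s-1)\big)\,ds-\varepsilon L(\rho)\le\rho\int_0^1x_s\,ds\le\rho.\tag{7}$$
By (2), the first integral equals $\int_0^1t(P(q))\,dq=\mathsf E[t(v)]$. ∎

The proof also gives the complementary slackness conditions:

**(CS)** Equality holds throughout (7) if and only if (6) binds for a.e. $s$ and $x_s=1$ for a.e. $s\in(0,1)$.

Two explicit bounds follow without solving (1).

**Corollary 1.** *For every $\varepsilon>0$:*

*(i) $\displaystyle\mathcal G(\varepsilon)\le\lambda+\varepsilon\int_0^1\frac{r(q)}{\lambda+\Delta(q)}\,dq$ for all $\lambda>0$.*

*(ii) $\mathcal G(\varepsilon)\le R^\star\theta\le\sqrt{2R^\star\varepsilon}$, where $\theta>0$ solves $e^\theta-1-\theta=\varepsilon/R^\star$.*

Part (ii) improves the constant in Nisan's bound for this problem from $2$ to $\sqrt2$. Section 5 shows that $\sqrt2$ is best possible.

## 4. Optimal Mechanisms

We now show that Proposition 1 is exact. The mechanisms in the statement are defined in Step 1.

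**Theorem 1 (Exact solution).** *For every $\varepsilon>0$,*
$$\Pi^\star(\varepsilon)=\inf_{R^\star<\rho\le\mathsf E[v]}\{\rho+\varepsilon L(\rho)\},\tag{8}$$
*and a floor lottery attains this revenue.*

### 4.1. Proof of Theorem 1

We first describe a family of feasible mechanisms. For each $\rho$ we then find a member that satisfies (CS) at some tolerance $\varepsilon(\rho)$. A concavity argument extends the conclusion to all tolerances.

#### Step 1: A family of mechanisms

A *floor lottery* is a random pair $(Q,S)\in[0,1]\times[0,\infty]$. Here $S$ is the soft floor, and $Q$ is the hard floor expressed as a quantile. A report $v$ receives an independent rank, uniform on $[\bar F(v+),\bar F(v)]$. The buyer is served if his rank is below $Q$ or if $v>S$, and he then pays $\min\{v,S\}$.

Under truthful reporting, the value and the rank are distributed as $(P(q),q)$ with $q$ uniform. Revenue is therefore at least the objective of the program
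$$\begin{aligned}\Phi(\varepsilon)=\max\ &\mathsf E\int_0^Q\min\{S,P(q)\}\,dq\\ \text{s.t. }\ &\mathsf E\big[(S-P(q))^+\mathbf 1\{q<Q\}\big]\le\varepsilon\quad\text{for all }q\in(0,1).\end{aligned}\tag{9}$$
The constraint caps the expected discount below the soft floor.

The maximum is attained. Indeed, the laws on $[0,1]\times[0,\infty]$ form a weakly compact set. The objective is the expectation of a bounded continuous function, and each constraint bounds the expectation of a nonnegative lower semicontinuous function.

Every lottery that is feasible in (9) satisfies (IR) and (IC$_\varepsilon$). A truthful type $v$ obtains $\mathsf E(v-S)^+\ge0$. If he reports $v'$ and receives rank $q'$, he obtains at most
$$\mathsf E(v-S)^++\mathsf E\big[(S-v')^+\mathbf 1\{q'<Q\}\big].$$
The last term vanishes if $q'=1$. Otherwise $P(q)\le v'$ for every $q>q'$, and letting $q\downarrow q'$ in (9) bounds this term by $\varepsilon$.

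Thus $\Phi\le\Pi^\star$. Also, $\Phi$ is concave and non-decreasing on $[0,\infty)$, and $R^\star\le\Phi\le\mathsf E[v]$.

#### Step 2: The lottery associated with a path

Fix $\rho\in(R^\star,\mathsf E[v])$. We will use the soft floor $V(z)$ and the hard floor $\xi(z+1)$, with $z$ random. To make incentives bind, we equalize the expected discount across types. For a finite measure $\sigma$ on $(0,T-1]$, define
$$K_\sigma(s)=\int_{\{z\ge s-1\}}(V(z)-V(s))^+\,\sigma(dz).$$
Let $\omega$ be the measure on $(0,T-1)$ with $\omega([z,z'))=V(z+1)-V(z'+1)$. Let $\beta(dz)=\omega(dz)/\gamma(z)$, which is a finite measure by (3). We write $\|\cdot\|$ for total mass and $\delta_{T-1}$ for the unit mass at $T-1$.

**Lemma 2 (Equal discounts).** *Exactly one finite nonnegative measure $\sigma$ satisfies $K_\sigma=1$ on $(1,T]$. It is $\sigma_\rho=\sum_{n\ge0}\sigma^n$, where*
$$\sigma^0=\frac{\delta_{T-1}}{\gamma(T-1)},\qquad\sigma^{n+1}(dz)=\sigma^n\big((z,z+1]\big)\,\beta(dz).\tag{10}$$

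*Proof.* For $0<s\le z\le T-1$,
$$(V(z)-V(s+1))^+=\gamma(z)-\omega\big(\{y\ge s:\ z-1\le y<z\}\big).$$
Integrating and using Fubini's theorem gives
$$K_\sigma(s+1)=\int_{[s,T-1]}\gamma\,d\sigma-\int_{[s,T-1)}\sigma\big((y,y+1]\big)\,\omega(dy).\tag{11}$$
Hence $K_\sigma=1$ on $(1,T]$ if and only if $\sigma=\sigma^0+\mathcal A\sigma$, where $(\mathcal A\sigma)(dz)=\sigma((z,z+1])\,\beta(dz)$. In total variation, the operator $\mathcal A^n$ has norm at most
$$\beta^{\otimes n}\{z_1>\dots>z_n\}\le\|\beta\|^n/n!.$$
So the Neumann series (10) converges and is the only solution. ∎

Set $\varepsilon(\rho)=1/\|\sigma_\rho\|$. The *delayed floor lottery* $m_\rho$ draws $z$ from the probability measure $\varepsilon(\rho)\sigma_\rho$ and uses
$$Q=\xi(z+1),\qquad S=V(z).$$
Its discount at $q=\xi(s)$ is at most $\varepsilon(\rho)K_{\sigma_\rho}(s)$. For $s>1$, this equals $\varepsilon(\rho)$. For $s\le1$, monotonicity of $V$ gives
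$$K_{\sigma_\rho}(s)\le K_{\sigma_\rho}(1)\le\lim_{s'\downarrow1}K_{\sigma_\rho}(s')=1.$$
Thus $m_\rho$ is feasible in (9) at $\varepsilon=\varepsilon(\rho)$.

#### Step 3: Performance

For the lottery $m_\rho$, put
$$x_s=\Pr(z\ge s-1),\qquad t_s=\mathsf E\big[\min\{V(z),V(s)\}\mathbf 1\{z\ge s-1\}\big].$$
Its objective in (9) is $\int_0^Tt_s\dot\xi(s)\,ds$. We check (CS).

First, $x_s=1$ for $s\le1$. Next, $V(s)x_s-t_s=\mathsf E(V(s)-V(z))^+$, which vanishes for $s\ge T-1$. Finally, for $s<T-1$,
$$V(s)x_{s+1}-t_{s+1}=\mathsf E(V(s)-V(z))^++\varepsilon(\rho)K_{\sigma_\rho}(s+1)=V(s)x_s-t_s+\varepsilon(\rho).$$
So (7) holds with equality, and the objective equals $\rho+\varepsilon(\rho)L(\rho)$. By Proposition 1, $m_\rho$ is optimal at tolerance $\varepsilon(\rho)$, and
$$L(\rho)=\max_{\varepsilon>0}\frac{\Phi(\varepsilon)-\rho}{\varepsilon}\qquad\text{for }R^\star<\rho<\mathsf E[v].\tag{12}$$

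Now fix any $\varepsilon_0>0$, and let $\varepsilon\mapsto\rho_0+\ell\varepsilon$ be a supporting line of $\Phi$ at $\varepsilon_0$. Then $\ell\ge0$ and $R^\star\le\rho_0\le\mathsf E[v]$.

If $\rho_0=\mathsf E[v]$, the right side of (8) is at most $\mathsf E[v]=\Phi(\varepsilon_0)$. Otherwise, (12) gives $L(\rho)\le\ell$ for all $\rho\in(\rho_0,\mathsf E[v])$. Letting $\rho\downarrow\rho_0$ again bounds the right side of (8) by $\Phi(\varepsilon_0)$. Together with $\Phi\le\Pi^\star$ and Proposition 1, this proves (8) and $\Phi(\varepsilon_0)=\Pi^\star(\varepsilon_0)$. ∎

### 4.2. Uniqueness and Structure

The next result covers every distribution considered by BBC. Let $\underline v$ and $\bar v\le\infty$ be the endpoints of the support. If $\varepsilon\ge\bar v-\underline v$, the lottery $(Q,S)=(1,\bar v)$ extracts the whole surplus, so we exclude that case.

**Theorem 2 (The optimal mechanism).** *Suppose that $F$ has a bounded density, that its support is an interval, and that $0<\varepsilon<\bar v-\underline v$. Then the infimum in (8) is attained at a unique $\rho$. This $\rho$ satisfies $\rho<\mathsf E[v]$ and $\varepsilon(\rho)=\varepsilon$, and every optimal mechanism agrees with $m_\rho$ for $F$-almost every value.*

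*Let $\mu=V(T-1)$ and $\nu=V(1)$. Under $m_\rho$, the buyer's utility is zero exactly when $v\le\mu$. On $(\underline v,\nu]$, the allocation increases continuously and strictly from $\varepsilon/(\mu-\underline v)$ to $1$. Moreover, $\rho=\mathsf E[v\mathbf 1\{v\ge\nu\}]$.*

**Discussion.** The optimal mechanism needs a continuum of lotteries at every tolerance short of full extraction. The two terms of (8) also have a direct meaning. The number $\rho$ is the surplus generated by the types who are served with certainty, and $L(\rho)$ is the shadow price of the tolerance.

The proof shows that (CS) forces any optimal mechanism to satisfy the equation of Lemma 2. For smooth $F$, that equation is BBC's system of ordinary and delayed differential equations, evaluated along the path (1).

## 5. Performance for Small $\varepsilon$

Given an optimal price $p^\star$, write $q^\star=\bar F(p^\star)$ and
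$$C_\alpha(\kappa)=\frac{2\alpha-1}{\alpha-1}\left(\frac{\pi(\alpha-1)\,(q^\star)^2}{\alpha^2\sin(\pi/\alpha)\,\kappa^{1/\alpha}}\right)^{\alpha/(2\alpha-1)}.$$

**Theorem 3 (Sharp rate and constant).** *Suppose that the optimal price $p^\star$ is unique. Let $\alpha>1$ and $\kappa_L,\kappa_U>0$.*

*(i) If $R^\star-R(v)\ge\kappa_L|v-p^\star|^\alpha$ near $p^\star$, then $\mathcal G(\varepsilon)\le(C_\alpha(\kappa_L)+o(1))\,\varepsilon^{\alpha/(2\alpha-1)}$.*

*(ii) If $R^\star-R(v)\le\kappa_U|v-p^\star|^\alpha$ near $p^\star$, then $\mathcal G(\varepsilon)\ge(C_\alpha(\kappa_U)-o(1))\,\varepsilon^{\alpha/(2\alpha-1)}$.*

*In particular, if $R^\star-R(v)\sim\kappa|v-p^\star|^\alpha$, then $\mathcal G(\varepsilon)\sim C_\alpha(\kappa)\,\varepsilon^{\alpha/(2\alpha-1)}$.*

BBC's local $\alpha$-power envelopes imply both hypotheses, so their conjecture holds. For the uniform distribution on $[0,1]$, we have $\alpha=2$, $\kappa=1$ and $q^\star=1/2$, which gives $\mathcal G(\varepsilon)\sim3(\pi\varepsilon/16)^{2/3}$.

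**Theorem 4 (Other shapes).**

*(i) Suppose that $F$ has a continuous density in a neighborhood of the set of optimal prices, which may be arbitrary. Then*
$$\mathcal G(\varepsilon)\sim\inf_{\lambda>0}\left\{\lambda+\frac{\varepsilon R^\star}{2}\int_0^1\frac{dq}{\lambda+\Delta(q)}\right\}.$$
*In particular, $\mathcal G(\varepsilon)/\sqrt\varepsilon\to\sqrt{2R^\star|Z|}$, where $|Z|$ is the Lebesgue measure of $Z$.*

*(ii) Suppose that $p^\star$ is unique and that $F$ is continuous at $p^\star$ with left and right derivatives $f_-$ and $f_+$. Suppose that $\mathcal E_\pm=p^\star f_\pm/q^\star$ satisfy $0<\mathcal E_-<1<\mathcal E_+<\infty$, and let $k_\pm$ solve $(1-e^{-k_\pm})/k_\pm=\mathcal E_\pm$. Then*
$$\mathcal G(\varepsilon)\sim q^\star\Big(\frac1{|k_-|}+\frac1{|k_+|}\Big)\,\varepsilon\log\frac1\varepsilon.$$

*(iii) If $F$ has a bounded density, then $\mathcal G(\varepsilon)=\Omega(\varepsilon\log(1/\varepsilon))$.*

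Smoothly truncated equal-revenue distributions have $|Z|$ arbitrarily close to one. By part (i), the constant $\sqrt2$ in Corollary 1 is therefore optimal. Parts (ii) and (iii) show that the logarithm is necessary at the endpoint $\alpha=1$, and that no bounded density has a linear gain.

**Main proof ideas.** By (4) and (8), we must estimate the time that $\xi$ spends near $Z$ when $\rho=R^\star+\lambda$ and $\lambda$ is small. There the path moves slowly, and a first-order expansion of (1) suggests $\dot\xi\approx2d(\xi)$. The next lemma makes this rigorous without differentiating $d$.

For $b>-1$, let $k(b)$ be the solution of $k/(1-e^{-k})=1+b$, with $k(0)=0$. Put $c(b)=k(b)/b$ and $c(0)=2$. The function $c$ is positive and continuous.

**Lemma 3 (Passage times).** *Let $I=[q_1,q_2]\subset(0,1]$, and let $\tau(I)$ be the time that $\xi$ spends in $I$. Let $h>0$ be Lipschitz on $I$, and let $b>-1$.*

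*(i) If $d\ge h$ on $I$ and $\dot h\le b$ a.e., then $\tau(I)\le c(b)^{-1}\int_I dq/h(q)+1$.*

*(ii) If $d\le h$ on $I$ and $\dot h\ge b$ a.e., then $\tau(I)\ge c(b)^{-1}\int_I dq/h(q)-1$.*

## 6. Several Buyers

Now let $n$ buyers compete for the item. Their values are independent, and $F_i$ has a continuous positive density $f_i$ on $[0,\bar v_i]$. We impose (IR) and (IC$_\varepsilon$) on each buyer's interim allocation and payment, and we write $\Pi_n^\star(\varepsilon)$ for the optimal revenue.

Let $\mathcal X$ be the set of interim allocation profiles $(x_1,\dots,x_n)$ of the mechanisms that are optimal at $\varepsilon=0$. Each such $x_i$ is monotone, hence differentiable a.e.

**Theorem 5 (Several buyers).** *Without any regularity assumption on the virtual values,*
$$\lim_{\varepsilon\downarrow0}\frac{\Pi_n^\star(\varepsilon)-\Pi_n^\star(0)}{\sqrt\varepsilon}=\sup_{x\in\mathcal X}\ \sum_{i=1}^n\int_0^{\bar v_i}\bar F_i(v)\sqrt{2\dot x_i(v)}\,dv.$$

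For identical buyers with strictly increasing virtual values, $x_i=F^{n-1}\mathbf 1\{v\ge p^\star\}$ a.e., so the limit is
$$n\int_{p^\star}^{\bar v}\bar F(v)\sqrt{2(n-1)F(v)^{n-2}f(v)}\,dv.$$
This is positive for every $n\ge2$. For uniform values on $[0,1]$, it equals $\sqrt2/4$ when $n=2$ and is asymptotic to $4\sqrt{2/n}$ as $n$ grows.

**Discussion.** With one buyer and a unique optimal price, the seller must give up revenue to randomize the floor. With several buyers, rival bids randomize it at no cost. Our lower bound keeps Myerson's allocation and places a soft floor slightly above each buyer's random threshold.

## 7. Conclusion

For one buyer, the problem with $\varepsilon$-IC constraints reduces to the scalar equation (1). The same path supplies the dual multipliers and the floors of the optimal lottery, and its passage time near the optimal prices determines the gain for small $\varepsilon$. For several buyers, we have determined only the coefficient of $\sqrt\varepsilon$. An exact solution at fixed $\varepsilon$ remains open there.

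## Appendix A. Proofs for Sections 2 and 3

**Proof of Lemma 1.** *Properties.* Consider a non-decreasing solution of (1) on an interval where it stays below $1$. It is locally absolutely continuous, with $\dot\xi(s)=a(s)-a(s-1)$. Since $a$ is non-decreasing, (1) gives $\xi(s)\ge a(s-1)$, which proves (2).

The same inequality gives $V(z)\ge\rho/\xi(z+1)$, while $V(z+1)\le R^\star/\xi(z+1)$ because $r\le R^\star$. This proves (3).

*Existence.* Let $W(q)=\int_0^qP$. On $[0,1]$, equation (1) is equivalent to $W(\xi(s))=\rho s$, and $W^{-1}(\rho)<1$. For $s\ge0$, define
$$\xi_0(s)=W^{-1}(\rho\min\{s,1\}),\qquad\xi_{n+1}(s)=\min\Big\{1,\int_{(s-1)^+}^sg(\xi_n(z))\,dz\Big\}.$$
These functions agree on $[0,1]$ and are non-decreasing in both $s$ and $n$. Since $g$ is non-decreasing and left-continuous, their limit $\xi$ is a fixed point of the recursion.

Suppose that $s\ge1$ and $\xi(s)<1$. Choose $\bar q\in(\xi(s),1)$ and $\eta\in(0,1)$ with $\xi(s)+\eta g(\bar q)\le\bar q$. By induction, $\xi_n(s+\eta)\le\bar q$ for all $n$. Hence $\{\xi<1\}=[0,T)$ for some $T>1$.

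On this interval (1) holds, and (2) gives $\dot\xi\ge(\rho/R^\star-1)\xi$. So $\xi$ is strictly increasing there, and $T<\infty$. Finally, $\xi(T)=1$ implies $\int_{T-1}^Ta\ge1$, and this integral equals $\xi(T-)\le1$. Thus $\xi$ is continuous at $T$ and satisfies (1) there.

*Uniqueness.* Suppose that two solutions $\xi$ and $\tilde\xi$ agree on $[0,s_0]$, where $s_0\ge1$ and $\xi(s_0)<1$. On a short interval $[s_0,s_0+\eta]$ their delayed terms agree, and both derivatives exceed some $c_0>0$ that does not depend on $\eta$. Let $M$ be their maximal distance on this interval, and let $\bar q$ be their largest value there.

They lie on opposite sides of any given level for a time at most $M/c_0$. Integrating over levels against $dg$ gives
$$M\le\int_{s_0}^{s_0+\eta}|g(\xi)-g(\tilde\xi)|\,ds\le\frac M{c_0}\big(g(\bar q)-g(\xi(s_0)+)\big).$$
The last factor tends to zero with $\eta$. So $M=0$ for small $\eta$, and the solutions agree throughout. ∎

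**Proof of Corollary 1.** Part (i) follows from Proposition 1, (4) and (5) with $\rho=R^\star+\lambda$. It is trivial if $\rho\ge\mathsf E[v]$.

For (ii), take $\rho=R^\star\theta/(1-e^{-\theta})$, so that $\rho+\varepsilon/(e^\theta-1)=R^\star(1+\theta)$. We may assume $\rho<\mathsf E[v]$. The function $A(s)=\int_0^sa$ satisfies
$$\dot A(s)\ge(\rho/R^\star)\,\xi(s)=(\rho/R^\star)\big(A(s)-A(s-1)\big).$$
The inequality $A(s)>e^\theta A(s-1)$ holds on $(0,1]$. If it first failed at $s_0$, then $\dot A>\theta A$ a.e. on $(s_0-1,s_0)$, so it would hold at $s_0$ after all. It therefore holds at $T$.

Since $A(T-1)=L(\rho)$ and $A(T)=L(\rho)+1$, we get $L(\rho)<1/(e^\theta-1)$. Proposition 1 gives $\mathcal G(\varepsilon)\le R^\star\theta$, and $\theta^2/2\le\varepsilon/R^\star$ gives the second bound. ∎

## Appendix B. Proofs for Section 4

**Proof of Theorem 2.** Under the hypotheses, $V$ is a decreasing homeomorphism from $(0,T]$ onto $[\underline v,\bar v)$.

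*Shape of $m_\rho$.* The measure $\beta$ has full support and no atoms. Since $\sigma_\rho=\sigma^0+\mathcal A\sigma_\rho$, backward induction on unit intervals shows that $\sigma_\rho$ has full support. Its only atom is at $T-1$ and has mass $1/(\mu-\underline v)$.

The allocation of type $V(s)$ is $\Pr(z>s-1)$, and the utility of type $v$ is $\mathsf E(v-V(z))^+$. This gives the stated shape, with $\varepsilon(\rho)$ in place of $\varepsilon$. Also, $\rho=W(\xi(1))=\mathsf E[v\mathbf 1\{v\ge\nu\}]$.

*A minimizer exists.* Revenue $\mathsf E[v]$ would require $x(v)=1$ and $t(v)=v$ a.e., which violates (IC$_\varepsilon$) when $\varepsilon<\bar v-\underline v$. As the optimum is attained, $\Pi^\star(\varepsilon)<\mathsf E[v]$.

Take a supporting line of $\Phi$ at $\varepsilon$, with intercept $\rho_0<\mathsf E[v]$ and slope $\ell$. If $\rho_0=R^\star$, then (12) makes $L$ bounded, contrary to (14) in Appendix C. Hence $\rho_0>R^\star$. Then (12) gives $L(\rho_0)=\ell$, so $\rho_0$ is a minimizer.

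*Identification.* Let $\rho$ be any minimizer and $(x,t)$ any optimal mechanism, so that (CS) holds. Put
$$U(v)=vx(v)-t(v),\qquad u(v)=\sup_{v'\in\mathcal S}\{vx(v')-t(v')\}-\varepsilon.$$
The function $u$ is convex, non-decreasing and 1-Lipschitz on $\mathbb R$, and $U\ge u^+$ on $\mathcal S$.

For a.e. $s<T-1$, equality in (6) gives $U(V(s))=u(V(s))$ and $x_{s+1}\in\partial u(V(s))$. For a.e. $s>T-1$, it gives $U(V(s))=0$. Therefore $U(V(s))=u^+(V(s))$ for a.e. $s$, and $u(\mu)=0$ by continuity.

Let $\sigma$ be the pullback under $V$ of the second-derivative measure of $u^+$ on $[\mu,\bar v)$. Then $\|\sigma\|\le1$, and
$$u^+(v)=\int(v-V(z))^+\sigma(dz)\ \text{ for }v<\bar v,\qquad x_{s+1}=\sigma([s,T-1])\ \text{ a.e.}\tag{13}$$
Substituting (13) into the binding incentive constraint gives, for a.e. $s<T-1$,
$$\varepsilon=u^+(V(s+1))+\gamma(s)x_{s+1}-u^+(V(s))=K_\sigma(s+1).$$
By (11), $K_\sigma$ is left-continuous on $(1,T]$, so it equals $\varepsilon$ everywhere there. Lemma 2 yields $\sigma=\varepsilon\sigma_\rho$.

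It remains to show that $\|\sigma\|=1$. For a.e. $s<s'<1$, type $V(s')$ is served with certainty and $V(s+1)$ is a best report for $V(s)$. Thus
$$u^+(V(s+1))+\gamma(s)x_{s+1}\ge u^+(V(s'))+V(s)-V(s').$$
Since $u^+$ is non-decreasing, $\|\sigma\|\ge(V(s)-V(s'))/\gamma(s)$. Letting $s'\uparrow1$ gives
$$\|\sigma\|\ge1-\frac{V(1)-V(s+1)}{\gamma(s)}.$$
By (3), the right side tends to $1$ as $s\downarrow0$.

Hence $\varepsilon=\varepsilon(\rho)$. By (13) and (CS), the allocation and the utility agree a.e. with those of $m_\rho$. Finally, $\rho=\mathsf E[v\mathbf 1\{x(v)=1\}]$, so the minimizer is unique. ∎

## Appendix C. Proofs for Section 5

**Proof of Lemma 3.** Shifting $h$ by a small constant and passing to the limit, we may assume that the inequality between $d$ and $h$ is strict. Write $c=c(b)$ and $k=k(b)=cb$, and let $\xi(s_i)=q_i$. The definition of $k$ gives $\int_0^1e^{ky}(1-cy)\,dy=0$, and in particular $c>1$.

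If $\dot\psi=c\,h(\psi)$, integration by parts gives
$$D(s):=\int_{s-1}^s\big(\psi+h(\psi)\big)\,dz-\psi(s)=\int_0^1h\big(\psi(s-1+y)\big)(1-cy)\,dy.$$
In case (i), $h(\psi(z))e^{-kz}$ is non-increasing in $z$. Since $1-cy$ changes sign once, from positive to negative, it follows that $D\ge0$. In case (ii), the same reasoning gives $D\le0$.

(i) Extend $h$ to the left of $q_1$ with slope $\min\{b,0\}$. Let $\psi(s_1+1)=q_1$, so that $\psi$ reaches $q_2$ at $s^*=s_1+1+c^{-1}\int_Idq/h$. Suppose that $s_2>s^*$. We have $\xi>\psi$ on $[s_1,s_1+1]$, so the two functions first meet at some $s\in(s_1+1,s^*)$. For $z\in(s-1,s)$,
$$a(z)\ge g(\max\{\psi(z),q_1\})>\psi(z)+h(\psi(z)),$$
where we used that $q+h(q)$ is increasing to the left of $q_1$. Integrating gives $\xi(s)>\psi(s)+D(s)\ge\psi(s)$, a contradiction.

(ii) Let $\psi(s_1-1)=q_1$, so that $\psi$ reaches $q_2$ at $s^*=s_1-1+c^{-1}\int_Idq/h$. Suppose that $s_2<s^*$. We have $\psi>\xi$ on $[s_1-1,s_1]$, so the functions first meet at some $s\in(s_1,s_2)$. On $(s-1,s)$, we have $a\le g(\psi)<\psi+h(\psi)$. Hence $\xi(s)<\psi(s)+D(s)\le\psi(s)$, a contradiction. ∎

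From now on $\rho=R^\star+\lambda$, so that $d(q)=q(\lambda+\Delta(q))/(R^\star-\Delta(q))$.

**Lemma 4 (Smooth envelopes).** *Let $N$ be a compact neighborhood of $Z$ in $(0,1]$. Let $\phi$ be $C^1$ on $N$, with $\phi=\dot\phi=0$ on $Z$ and $\phi>0$ elsewhere. Put*
$$J_\phi(\lambda)=\frac{R^\star}2\int_N\frac{dq}{\lambda+\phi(q)}.$$
*As $\lambda\downarrow0$, if $\Delta\ge\phi$ on $N$, then $L(\rho)\le(1+o(1))J_\phi(\lambda)$. If $\Delta\le\phi$ on $N$, then $L(\rho)\ge(1-o(1))J_\phi(\lambda)$.*

*Proof.* Since $\phi$ is $C^1$ and vanishes on $Z$, we have $J_\phi(\lambda)\to\infty$.

Fix $\eta\in(0,1/8)$. Divide $[0,1]$ into equal closed intervals, and let $I_j$ be those that meet $Z$, with $q_j\in I_j\cap Z$. If the intervals are short enough, they lie in $N$, and on each $I_j$,
$$(1+\eta)^{-1}\le q/q_j\le1+\eta,\qquad|\dot\phi|\le\eta R^\star,\qquad R^\star-\phi\ge R^\star/(1+\eta).$$
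Their union is a neighborhood of $Z$. Its complement contributes $\mathcal O(1)$ to $J_\phi$ and, by (5), to $\int_0^T\xi$.

If $\Delta\ge\phi$, apply Lemma 3(i) on $I_j$ with $h=q_j(\lambda+\phi)/((1+\eta)R^\star)$ and $b=\eta$. By (4),
$$L(\rho)\le\frac{2(1+\eta)^2}{c(\eta)}J_\phi(\lambda)+\mathcal O(1).$$
If $\Delta\le\phi$, apply Lemma 3(ii) with $h=(1+\eta)^2q_j(\lambda+\phi)/R^\star$ and $b=-4\eta$. This gives
$$L(\rho)\ge\frac{2}{(1+\eta)^3c(-4\eta)}J_\phi(\lambda)-\mathcal O(1).$$
Let $\lambda\downarrow0$ and then $\eta\downarrow0$. ∎

We pass from $L$ to $\mathcal G$ as follows. For any finite function $J\ge0$, the quantity $\inf_\lambda\{\lambda+\varepsilon J(\lambda)\}$ tends to zero with $\varepsilon$. For small $\varepsilon$, the infimum may therefore be restricted to any fixed interval $(0,\lambda_0)$. By (8), a bound $L(R^\star+\lambda)\le(1+o(1))J(\lambda)$ implies
$$\mathcal G(\varepsilon)\le(1+o(1))\inf_\lambda\{\lambda+\varepsilon J(\lambda)\}.$$
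The same holds for lower bounds.

**Proof of Theorem 3.** Here $Z=\{q^\star\}$. Let $\kappa$ be $\kappa_L$ or $\kappa_U$, and put $H(v)=(R^\star-\kappa|v-p^\star|^\alpha)/v$. Near $p^\star$, this function is $C^1$, with $H(p^\star)=q^\star$ and $\dot H(p^\star)=-(q^\star)^2/R^\star$. It therefore has a decreasing $C^1$ local inverse $\tilde P$.

In case (i), $\bar F\le H$ near $p^\star$, so $P\le\tilde P$ near $q^\star$. In case (ii), both inequalities are reversed. Lemma 4 thus applies with
$$\phi(q)=R^\star-q\tilde P(q)=\kappa|\tilde P(q)-p^\star|^\alpha.$$
If $q^\star<1$, the substitution $q=H(v)$ gives
$$J_\phi(\lambda)\sim\frac{(q^\star)^2}2\int_{\mathbb R}\frac{dv}{\lambda+\kappa|v|^\alpha}=B\lambda^{-(\alpha-1)/\alpha},\qquad B=\frac{\pi(q^\star)^2}{\alpha\sin(\pi/\alpha)\kappa^{1/\alpha}}.$$
The case $q^\star=1$ can occur only in (i), and it only makes $J_\phi$ smaller. Finally,
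$$\min_{\lambda>0}\big\{\lambda+\varepsilon B\lambda^{-(\alpha-1)/\alpha}\big\}=\frac{2\alpha-1}{\alpha-1}\Big(\frac{\alpha-1}\alpha B\varepsilon\Big)^{\alpha/(2\alpha-1)}=C_\alpha(\kappa)\,\varepsilon^{\alpha/(2\alpha-1)}.\qquad∎$$

**Proof of Theorem 4.** (i) At each optimal price $p$, we have $\dot R(p)=0$, so the density there equals $\bar F(p)/p>0$. Hence $P$ and $\Delta$ are $C^1$ near $Z\subset(0,1)$, and $\dot\Delta=0$ on $Z$. Apply Lemma 4 with $\phi=\Delta$. Extending the integral from $N$ to $(0,1)$ changes it by $\mathcal O(1)$, which gives the first claim. The second follows because $\lambda\int_0^1dq/(\lambda+\Delta)\to|Z|$ by dominated convergence.

(ii) Write $d=\lambda/P+d_0$, where $d_0(q)=R^\star/P(q)-q$ vanishes at $q^\star$. At that point, $d_0$ has right derivative $b_-=1/\mathcal E_--1>0$ and left derivative $b_+=1/\mathcal E_+-1\in(-1,0)$. Note that $k(b_\pm)=k_\pm$.

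On a short interval on either side of $q^\star$, the function $d$ lies between
$$\lambda/(2p^\star)+b'(q-q^\star)\qquad\text{and}\qquad2\lambda/p^\star+b''(q-q^\star).$$
Here $b'$ and $b''$ can be taken as close as we wish to the corresponding derivative. For such a function $h$ with slope $b$,
$$\frac1{c(b)}\int\frac{dq}{h}=\frac{\log(1/\lambda)}{|k(b)|}+\mathcal O(1).$$
Lemma 3, (4) and (5) give $L(\rho)\sim B\log(1/\lambda)$ with $B=q^\star(1/|k_-|+1/|k_+|)$. The minimum of $\lambda+\varepsilon B\log(1/\lambda)$ over small $\lambda$ is asymptotic to $B\varepsilon\log(1/\varepsilon)$.

(iii) Let $\bar f$ bound the density, and let $p^\star$ be any optimal price. For $q<q^\star$, we have $P(q)\ge p^\star+(q^\star-q)/\bar f$. Hence, for some $\eta\in(0,1)$ independent of $\lambda$,
$$d(q)\le\lambda/p^\star+(1-\eta)(q^\star-q)\quad\text{on }[q^\star/2,q^\star].$$
Lemma 3(ii) with $b=\eta-1$, together with (4), yields
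$$L(R^\star+\lambda)=\Omega(\log(1/\lambda)).\tag{14}$$
The claim follows as in (ii). ∎

## Appendix D. Proofs for Section 6

**Lemma 5.** *Let $\varepsilon\downarrow0$ along a sequence, and let $(x^\varepsilon,t^\varepsilon)$ satisfy (IC$_\varepsilon$) on $[0,\bar v]$. For $v\in\mathbb R$, let $u^\varepsilon(v)=\sup_{v'}\{vx^\varepsilon(v')-t^\varepsilon(v')\}$, with right derivative $y^\varepsilon(v)\in[0,1]$. Suppose that $y^\varepsilon\to y$ pointwise. Then, for every continuous $\zeta\ge0$ and for both the positive and the negative part,*
$$\limsup\ \varepsilon^{-1/2}\int_0^{\bar v}\zeta\,(x^\varepsilon-y^\varepsilon)^\pm\,dv\le\int_0^{\bar v}\zeta\sqrt{2\dot y}\,dv.$$

*Proof.* For $v\in[0,\bar v]$ and every real $h$, (IC$_\varepsilon$) gives $u^\varepsilon(v+h)\ge u^\varepsilon(v)-\varepsilon+hx^\varepsilon(v)$. For $h>0$, this implies
$$(x^\varepsilon(v)-y^\varepsilon(v))^+\le\frac\varepsilon h+\int_{(v,v+h]}\Big(1-\frac{p-v}h\Big)\,dy^\varepsilon(p).$$
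Using $-h$ gives the mirror-image bound for the negative part, over $(v-h,v]$. The rest of the argument is the same for both parts.

Extend $\zeta$ to a nonnegative continuous function of compact support. Take $h=\sqrt\varepsilon\,\eta(v)$, where $\eta$ is continuous and lies between two positive constants. Multiply by $\varepsilon^{-1/2}\zeta(v)$, and integrate the right side over all $v\in\mathbb R$.

After exchanging the integrals, the coefficient of $dy^\varepsilon(p)$ converges uniformly to $\zeta(p)\eta(p)/2$. The measures $dy^\varepsilon$ have mass at most one and converge vaguely to $dy$. So the upper limit is at most
$$\int\frac\zeta\eta\,dv+\frac12\int\zeta\eta\,dy.$$

By approximation in $L^1(\zeta\,dv+\zeta\,dy)$, this bound holds for every Borel $\eta$ with values in $[1/M,M]$. Take $\eta=1/M$ on a null set carrying the singular part of $dy$. Elsewhere, take $\sqrt{2/\dot y}$ truncated to $[1/M,M]$. Then $1/\eta+\eta\dot y/2\le1+\dot y/2$ a.e., so as $M\to\infty$ the bound tends to $\int\zeta\sqrt{2\dot y}$ by dominated convergence. Finally, shrink the extension of $\zeta$ to $[0,\bar v]$. ∎

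**Proof of Theorem 5.** Let $\psi_i(v)=v-\bar F_i(v)/f_i(v)$. We use the ironing theorem of Myerson (1981) in the following form. There are non-decreasing functions $\bar\psi_i$ such that
$$\Gamma_i(v):=\int_0^v(\psi_i-\bar\psi_i)f_i\ge0,\qquad\Gamma_i(\bar v_i)=0,\qquad\Pi_n^\star(0)=\mathsf E\max_i\bar\psi_i(v_i)^+.$$
Each $\bar\psi_i$ is continuous, because the convex envelope of a $C^1$ function on a compact interval is $C^1$.

*Upper bound.* Take a sequence $\varepsilon\downarrow0$ that realizes the upper limit, and mechanisms whose revenues are within $\varepsilon$ of optimal. By Helly's theorem, we may assume that $y_i^\varepsilon\to y_i$ pointwise for each $i$. Lemma 5 then gives $x_i^\varepsilon\to y_i$ in $L^1$.

Buyer $i$'s truthful utility is at least $u_i^\varepsilon(v)-\varepsilon\ge\int_0^vy_i^\varepsilon-\varepsilon$. Therefore
$$\begin{aligned}\mathsf E[t_i^\varepsilon]&\le\int x_i^\varepsilon\psi_if_i+\int\bar F_i\,(x_i^\varepsilon-y_i^\varepsilon)+\varepsilon\\&=\int x_i^\varepsilon\bar\psi_if_i-\int\Gamma_i\,dy_i^\varepsilon+\int(\bar F_i+\dot\Gamma_i)(x_i^\varepsilon-y_i^\varepsilon)+\varepsilon.\end{aligned}\tag{15}$$
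Since there is only one item, $\sum_i\int x_i^\varepsilon\bar\psi_if_i\le\Pi_n^\star(0)$. Summing (15) and passing to the limit gives
$$\Pi_n^\star(0)\le\sum_i\int y_i\psi_if_i\le\Pi_n^\star(0)-\sum_i\int\Gamma_i\,dy_i.\tag{16}$$
Thus $\dot y_i=0$ a.e. on $\{\Gamma_i>0\}$. Also, $\dot\Gamma_i=0$ at interior zeros of $\Gamma_i$. Hence $|\dot\Gamma_i|\sqrt{\dot y_i}=0$ a.e. Applying Lemma 5 in (15), with the weights $\bar F_i$ and $|\dot\Gamma_i|$, bounds the upper limit by $\sum_i\int\bar F_i\sqrt{2\dot y_i}$.

It remains to check that $y\in\mathcal X$. A weak-* limit point of the ex post allocations is feasible, and its interim allocations equal $y_i$ outside null sets of types. If buyer $i$ alone has such an exceptional type $v_i$, serve him with probability $y_i(v_i)$ and serve nobody else. If several buyers do, keep the item. The interim allocations now equal the monotone functions $y_i$ everywhere. With envelope payments, this mechanism is exactly IC, and it is optimal by (16).

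*Lower bound.* Fix $x\in\mathcal X$. We keep the allocation and change each buyer's interim payment separately, so we drop the index $i$. Let $G$ be the Stieltjes measure of $x$ on $[0,\bar v]$, so that $G([0,v))\le x(v)\le G([0,v])$. The original utility is $\int(v-p)^+G(dp)$.

Let $C\subset(0,\bar v)$ be a compact set on which $G(dp)=\dot x(p)\,dp$ and on which $\dot x$ is continuous and positive. Fix $\theta\in(0,1)$. Put $\eta=\theta\sqrt{2/\dot x}$ on $C$ and $\eta=0$ elsewhere, and let $S(p)=p+\sqrt\varepsilon\,\eta(p)$. Set the payments so that truthful utility is
$$\int(v-S(p))^+G(dp)\ge0.$$
This is a lottery with hard floor $p$ and soft floor $S(p)$. As in Step 1 of Section 4.1, the gain from reporting $v'$ is at most
$$\int_{C\cap[0,v']}(S(p)-v')^+\,\dot x(p)\,dp.$$

Only points of $C$ within $\mathcal O(\sqrt\varepsilon)$ of $v'$ contribute. By uniform continuity of $\dot x$ on $C$, the integral is at most $(\theta^2+o(1))\varepsilon$, uniformly in $v'$. So (IC$_\varepsilon$) holds for small $\varepsilon$. The buyer's expected payment rises by
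$$\int_C\dot x(p)\int_p^{S(p)}\bar F(v)\,dv\,dp=\sqrt\varepsilon\,\Big(\theta\int_C\bar F\sqrt{2\dot x}+o(1)\Big).$$
By Lusin's theorem, such sets $C$ exhaust $\{\dot x>0\}$ up to a null set. Let $\theta\uparrow1$, sum over the buyers, and take the supremum over $\mathcal X$. ∎

## References

Balcan MF, Blum A, Hartline JD, Mansour Y (2005) Mechanism design via machine learning. *Proc. 46th IEEE Symposium on Foundations of Computer Science*, 605–614.

Balseiro SR, Besbes O, Castro F (2024) Mechanism design under approximate incentive compatibility. *Operations Research*, doi:10.1287/opre.2022.2359; arXiv:2103.03403.

Bergemann D, Breuer K, Cramton P, Hirsch J, Ndiaye YS, Ockenfels A (2025) Soft-floor auctions: Harnessing regret to improve efficiency and revenue. Cowles Foundation Discussion Paper 2438.

Bulow J, Roberts J (1989) The simple economics of optimal auctions. *Journal of Political Economy* 97(5):1060–1090.

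Cooke KL, Yorke JA (1973) Some equations modelling growth processes and gonorrhea epidemics. *Mathematical Biosciences* 16:75–101.

Daskalakis C, Weinberg SM (2012) Symmetries and optimal multi-dimensional mechanism design. *Proc. 13th ACM Conference on Electronic Commerce*.

Myerson RB (1981) Optimal auction design. *Mathematics of Operations Research* 6(1):58–73.

Riley J, Zeckhauser R (1983) Optimal selling strategies: When to haggle, when to hold firm. *Quarterly Journal of Economics* 98(2):267–289.

Rubinstein A, Weinberg SM (2015) Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. *Proc. 16th ACM Conference on Economics and Computation*.

Zeithammer R (2019) Soft floors in auctions. *Management Science*, doi:10.1287/mnsc.2018.3164.
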